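\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{physics}
\usepackage{hyperref}

\begin{document}

\title{Topological bound states of any number of bosons in a lattice of rings at finite interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hard-core bosons with orbital angular momentum $l=1$ in a staggered lattice of rings are bound by a nearest-neighbour interaction $V$. To second order in the hopping, certain bound pairs are known to move in a Su-Schrieffer-Heeger (SSH) chain. We prove a non-perturbative version of this result for clusters of $N$ bosons with alternating orbitals. An energy offset on each end ring, given in closed form and independent of $N$, removes the whole hierarchy of edge potentials that otherwise spoils the bulk-edge correspondence of large clusters. The cluster band is then unitarily equivalent to an SSH chain with a gap of order $q^N$, where $q<1$ is explicit, up to an error $O(Nq^{2N})$ that is uniform in the lattice length. Its Zak phase is quantized, and every topological end binds exactly one $N$-boson state, which in a long lattice lies within $O(q^{2N})$ of the centre of the gap. These statements hold for all $N\geq2$ above an $N$-independent interaction strength. For large $N$ they hold whenever $V$ exceeds the sum of the two hopping strengths, and this threshold is sharp.
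\end{abstract}

\maketitle

\section{Introduction}

The bulk-edge correspondence predicts boundary states from an invariant of the infinite lattice, and it guides the design of topological systems with ultracold atoms and light~\cite{Cooper2019,Ozawa2019}. Its basic example is the Su-Schrieffer-Heeger (SSH) chain~\cite{Su1979}, where a Zak phase~\cite{Zak1989} of $\pi$ signals an edge state in the middle of the gap.

For composite particles, such as repulsively bound pairs or doublons~\cite{Winkler2006}, the correspondence generally fails~\cite{DiLiberto2016,Gorlach2017}. A pair at the boundary has fewer virtual hopping processes than a pair in the bulk, so it feels an edge potential comparable to its own hopping. This potential can be compensated at leading order in perturbation theory~\cite{Bello2016,Nicolau2023b}, as was done recently in a glide-symmetric superlattice~\cite{Peng2026}. Effective SSH chains also describe pairs bound by nearest-neighbour (NN) interactions when the tunnelling is state dependent~\cite{Lin2020}. Zhai \textit{et al.}~\cite{Zhai2025} found two such chains for hard-core bosons with orbital angular momentum (OAM) $l=1$ in a staggered lattice of rings. They treated two particles to second order in the hopping and recovered the edge states of one chain by adjusting the interaction on the end bonds.

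Larger clusters pose a harder problem. A cluster of $N$ particles moves only at order $N$, whereas the boundary shifts its energy at orders $2,4,6,\ldots$ at successive distances from the end. These shifts produce a hierarchy of non-topological edge-locked states~\cite{Pinto2009,Haque2010}. Boundary defects likewise govern the edge states of three-particle clusters in dimerized and Bose-Hubbard chains~\cite{Liu2022,Ostahie2022,Zhao2026}. In particular, Ref.~\cite{Ostahie2022} found a quantized bulk Berry phase for trions but no protected mid-gap states. Few-body bound states in ring lattices and Creutz ladders have also been studied with strong-coupling expansions and numerics~\cite{Nicolau2023a,Pelegri2024}. We are not aware of a proof of mid-gap topological edge states for mobile clusters of arbitrary size at a fixed, finite interaction.

In this work, we give such a proof for the $l=1$ lattice of Ref.~\cite{Zhai2025}. We map the sectors with alternating orbitals onto a dimerized model in which dressed clusters can be written down exactly. From these states we obtain the edge compensation to all orders, an effective SSH chain with a rigorous error bound, its Zak phase and its edge states.

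The closest precedent for our method is the work of Nachtergaele and Starr~\cite{Nachtergaele2001} on droplets in the uniform XXZ chain. They used a boundary field for which a large droplet has the same energy at the boundary as in the bulk. They also noted that exact ground states with a pinning field approximate the droplets, and proved that the droplet band is isolated. Our offset reduces to their field when the dimerization vanishes. Their estimates do not resolve the interior of the band, and their chain has no dimerization gap. Here we extend the construction to the dimerized problem and control the band on a scale exponentially smaller than its width, as the topological statements require.

Section~\ref{sec:system} introduces the model and the mapping. Section~\ref{sec:bound} constructs the clusters and states the results, and Sec.~\ref{sec:conclusions} concludes. The proofs are completed in Appendices~\ref{app:gap}--\ref{app:edge}.

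\section{Physical system}\label{sec:system}

\subsection{Lattice of rings}

We take the $l=1$ model of Ref.~\cite{Zhai2025} with equally spaced rings $x=1,\ldots,\Lambda$ and staggering angle $\phi=\pi/2$. This is the geometry in which its doublon edge states were exhibited. Let $\hat c_{x,s}$ and $\hat c_{x,a}$ annihilate a boson in the symmetric and antisymmetric superposition of the two circulations of ring $x$. We call these two states orbitals. In the hard-core limit the occupation $\hat n_x$ of a ring is $0$ or $1$, and
\begin{align}\label{eq:H}
\hat H={}&\sum_{x=1}^{\Lambda-1}\sum_{\nu=s,a}t_\nu(x)\left(\hat c^\dagger_{x+1,\nu}\hat c_{x,\nu}+\text{H.c.}\right)\nonumber\\
&+V\sum_{x=1}^{\Lambda-1}\hat n_x\hat n_{x+1}+\mu_{\rm L}\hat n_1+\mu_{\rm R}\hat n_\Lambda ,
\end{align}
with
\begin{equation}
t_s(x)=J_2-(-1)^xJ_3,\qquad t_a(x)=t_s(x+1).
\end{equation}
The amplitude $J_2$ conserves the circulation and $J_3$ reverses it. Our only additions to the model are the offsets $\mu_{\rm L}$ and $\mu_{\rm R}$ of the end rings. We write
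\begin{equation}
t_\pm=\big||J_2|\pm|J_3|\big|,\qquad T=t_++t_-,
\end{equation}
and assume $0<t_-<t_+$ and, unless stated otherwise, $V>T$.

\subsection{Sectors with alternating orbitals}

Consider $N\geq2$ bosons at $x_1<\dots<x_N$. They cannot pass one another, and hopping preserves their orbitals. The sequence $(\nu_1,\ldots,\nu_N)$ is therefore conserved, like the spin pattern of the $t$-$J_z$ chain~\cite{Batista2000}. From now on, $\hat H$ is restricted to one of the two alternating sectors, $(a,s,a,\ldots)$ or $(s,a,s,\ldots)$. For $N=2$ these contain the two SSH chains of Ref.~\cite{Zhai2025}.

We introduce the coordinates $y_j=x_j-j+1$, which obey
\begin{equation}
1\leq y_1\leq\dots\leq y_N\leq L,\qquad L=\Lambda-N+1 .
\end{equation}
Changing the orbital is equivalent to shifting the hopping pattern by one ring. Hence \emph{every} particle hops from $y$ to $y+1$ with the same amplitude, $t_{\nu_j}(y+j-1)=t_{\nu_1}(y)$. A gauge transformation removes its sign. We set $t_y=|t_{\nu_1}(y)|$ for all integers $y$, so that $t_y$ alternates between $t_+$ and $t_-$.

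A configuration is specified by the numbers $m_y$ of particles with coordinate $y$, as in the mapping between exclusion and zero-range processes~\cite{Evans2005}. Each occupied site $y$ represents a block of $m_y$ consecutive occupied rings. Only the first particle of a block can move left, and only the last can move right, so no bosonic enhancement factors appear. We therefore use the shift operators of the phase model~\cite{Bogoliubov1998}, defined by $\hat b_y\ket{m_y}=\ket{m_y-1}$ and $\hat b_y\ket{0}=0$. They commute with each other and satisfy
\begin{equation}\label{eq:algebra}
\hat b_y^\dagger\hat b_y=\hat P_y,\qquad [\hat b_y,\hat b_z^\dagger]=\delta_{yz}(1-\hat P_y),
\end{equation}
where $\hat P_y$ projects on $m_y>0$. The interaction equals $V(N-\sum_y\hat P_y)$, while $\hat n_1=\hat P_1$ and $\hat n_\Lambda=\hat P_L$. Thus, without approximation,
\begin{equation}\label{eq:K}
\hat H=NV-\hat K,\qquad \hat K=\sum_{y,z=1}^{L}A_{yz}\hat b_y^\dagger\hat b_z ,
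\end{equation}
where $A$ is the symmetric tridiagonal matrix with
\begin{equation}
A_{yy}=V-\mu_{\rm L}\delta_{y1}-\mu_{\rm R}\delta_{yL},\qquad A_{y,y+1}=-t_y .
\end{equation}
Because of Eq.~\eqref{eq:algebra}, this is still an interacting problem.

\section{Bound states}\label{sec:bound}

\subsection{Dressed clusters and edge compensation}

We define
\begin{subequations}\label{eq:Wq}
\begin{align}
W&=\frac1V\sqrt{(V^2-4J_2^2)(V^2-4J_3^2)},\\
q_\pm&=\frac{2t_\pm}{W+\sqrt{W^2+4t_\pm^2}},\qquad \mu_\pm=t_\pm q_\pm .
\end{align}
\end{subequations}
Since $T=2\max(|J_2|,|J_3|)<V$, we have $W>0$ and $0<q_-<q_+<1$. Using $\sqrt{W^2+4t_\pm^2}=V\pm(t_+^2-t_-^2)/V$, one finds
\begin{equation}\label{eq:ids}
t_\pm/q_\pm=W+\mu_\pm,\qquad V=W+\mu_++\mu_- .
\end{equation}
Let $q_y=q_\pm$ when $t_y=t_\pm$. We fix the offsets to be
\begin{equation}\label{eq:offset}
\mu_{\rm L}=t_0q_0,\qquad \mu_{\rm R}=t_Lq_L .
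\end{equation}
In words, the offset is $\mu_\pm$ if the bond that the outermost particle lacks at the boundary has strength $t_\pm$. The values $\mu_\pm$ do not depend on $N$. An orbital-independent offset suffices for a given sector. If each orbital of an end ring receives its own offset according to this rule, both alternating sectors are compensated at once, for every $N$.

Consider the functions
\begin{equation}
f_y(z)=f_z(y)=\prod_{w=\min(y,z)}^{\max(y,z)-1}q_w,\qquad f_y(y)=1 .
\end{equation}
For $z>y$, the ratio $(Af_y)(z)/f_y(z)$ equals $V-t_{z-1}/q_{z-1}-t_zq_z$, which vanishes by Eq.~\eqref{eq:ids}. At $z=L$ the last term is supplied by the offset. The case $z<y$ is the mirror image, and at $z=y$ the ratio is $V-\mu_+-\mu_-=W$. With $e_y$ the unit vector at $y$, this gives
\begin{equation}\label{eq:green}
Af_y=We_y .
\end{equation}

The same calculation on the infinite chain shows that $f_y(z)/W$ is the matrix of $(V-h)^{-1}$, where $h$ is the single-particle hopping matrix and $\norm{h}\leq T$. Hence $A^{-1}$ is a diagonal block of $(V-h)^{-1}$, and
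\begin{equation}\label{eq:Abounds}
V-T\leq A\leq V+T .
\end{equation}

We now define the dressed cluster at position $y$ by
\begin{equation}\label{eq:chi}
\ket*{\chi_y^{N}}=\sum_{m_1+\dots+m_L=N}\ \prod_z f_y(z)^{m_z}\ket{m_1,\ldots,m_L},
\end{equation}
and denote the normalized state by $\ket{\psi_y}$. Its largest component has $N$ bosons on the consecutive rings $y,\ldots,y+N-1$. Since $\hat b_z\ket*{\chi_y^N}=f_y(z)\ket*{\chi_y^{N-1}}$, Eq.~\eqref{eq:green} yields $\hat K\ket*{\chi_y^N}=W\hat b_y^\dagger\ket*{\chi_y^{N-1}}=W\hat P_y\ket*{\chi_y^N}$. Therefore
\begin{equation}\label{eq:key}
(\hat H-E_N)\ket{\psi_y}=W(1-\hat P_y)\ket{\psi_y},\qquad E_N=NV-W .
\end{equation}

Equation~\eqref{eq:key} is exact, and $E_N$ is the same for all positions, including those at and near the ends. The right-hand side contains only configurations in which all $N$ particles have left $y$. It is thus of the order of the cluster hopping, and every edge potential of lower order has cancelled.

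\subsection{Effective SSH chain}

The hopping amplitudes of the cluster are
\begin{equation}\label{eq:tau}
\tau_y=W\mel{\psi_{y+1}}{(1-\hat P_y)}{\psi_y},
\end{equation}
and they define the $L\times L$ matrix
\begin{equation}
H_{\rm SSH}=\sum_{y=1}^{L-1}\tau_y\left(e_ye_{y+1}^{\mathsf T}+e_{y+1}e_y^{\mathsf T}\right).
\end{equation}
The amplitudes are given explicitly in Eq.~\eqref{eq:tauexact}. They vary near the ends, which does not affect the chiral symmetry of $H_{\rm SSH}$. In the infinite chain they take two values $\tau_\pm$, with
\begin{equation}\label{eq:taulimit}
\lim_{N\to\infty}\frac{\tau_\pm}{Wq_\pm^N}=\prod_{j=0}^\infty\frac{1-q_\pm^2(q_+q_-)^{2j}}{1-q_\mp^2(q_+q_-)^{2j}} .
\end{equation}
For $N=2$ and $V\gg T$, we obtain $\tau_\pm\simeq t_\pm^2/V$, $E_2\simeq V+(t_+^2+t_-^2)/V$ and $\mu_\pm\simeq t_\pm^2/V$. These are the hoppings, on-site energy and edge correction of Ref.~\cite{Zhai2025}.

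To state the accuracy of this description, we write $q=q_+$ and $\kappa=q_-/q_+$, and introduce
\begin{subequations}\label{eq:constants}
\begin{align}
Z&=\prod_{j\geq1}(1-q^{2j})^{-2},\quad G=(1-q^N)^{-N-1}-1,\\
\rho&=Z\left[\frac{q^{2N}}{1-\kappa^2}+2q_-^NG\right],\\
\Delta&=W\left(q_+^N/Z-Zq_-^N\right).
\end{align}
\end{subequations}
Here $\Delta$ is a lower bound on the difference between strong and weak cluster hoppings. The distance to the rest of the spectrum is controlled by $g=\max(g_1,g_2)$, where
\begin{subequations}\label{eq:g}
\begin{align}
g_1&=2(V-T)-W,\\
g_2&=\frac{W+\gamma}{1+T/[N(V-T)]}-W,\\
\gamma&=W\,\frac{1-q}{1+q}\,\frac{V-T}{V+T}.
\end{align}
\end{subequations}
The two error parameters are
\begin{equation}\label{eq:errors}
\varepsilon=W\rho\left(1+\frac Wg\right),\qquad \sigma=2ZG+\rho\frac{W^2}{g^2}.
\end{equation}
None of these quantities depends on $L$. Our results hold for $L\geq4$ under the condition
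\begin{equation}\label{eq:condition}
g>0,\qquad \sigma\leq\tfrac14,\qquad \varepsilon\leq\tfrac14\Delta .
\end{equation}

At fixed couplings and $N\to\infty$, we have $g_2\to\gamma>0$, $\sigma=O(Nq^N)$, $\varepsilon=O(q^{2N})$ and $\Delta/q^N\to W/Z$. \emph{Condition~\eqref{eq:condition} is therefore met for every $V>T$ once $N$ is large enough.} Small clusters are discussed in Sec.~\ref{sec:range}. The first result is proved in Appendices~\ref{app:gap} and~\ref{app:eff}.

(i) \textit{Cluster band.} Exactly $L$ eigenvalues of $\hat H$ lie above $E_N-g$. Their eigenspace has an orthonormal basis whose $y$th vector is within $\sigma+W\sqrt\rho/g$ of $\ket{\psi_y}$. The matrix $H_{\rm eff}$ of $\hat H$ in this basis satisfies
\begin{align}\label{eq:main}
\norm{H_{\rm eff}-E_N-H_{\rm SSH}}&\leq\tfrac43\left(\varepsilon+2\sigma ZWq^N\right)\nonumber\\
&=O(Nq^{2N}).
\end{align}

All terms that break the chiral symmetry are thus exponentially small compared with the SSH gap. The ratio $T/V$ need not be small.

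\subsection{Zak phase and edge states}

We call an end \emph{weak} if its outermost bond, $t_1$ or $t_{L-1}$, equals $t_-$. For odd $L$ there is one weak end, and for even $L$ there are two or none. Finite-size effects are measured by
\begin{equation}
\eta_L=ZWq_-^N\left(Z^2\kappa^N\right)^{L/2-1},
\end{equation}
which decays exponentially with $L$, because $\Delta>0$ means $Z^2\kappa^N<1$. The next two results are proved in Appendix~\ref{app:edge}.

(ii) \textit{Bulk invariant.} In the infinite lattice, the cluster band consists of two Bloch bands, one at or above $E_N+3\Delta/5$ and one at or below $E_N-3\Delta/5$. For the unit cell $y=1,2$, each band of $H_{\rm eff}$ has Zak phase exactly $\pi$ if $t_1=t_-$ and exactly $0$ if $t_1=t_+$.

(iii) \textit{Edge states.} Let $L$ be large enough that $\eta_L\leq\Delta/8$. The number of eigenvalues of $\hat H$ with $|E-E_N|<3\Delta/5$ equals the number of weak ends, and each of them obeys
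\begin{equation}\label{eq:pin}
|E-E_N|\leq\tfrac43(\varepsilon+\eta_L).
\end{equation}
If the left end is weak, let $\zeta$ be the unit vector supported on odd sites with $\zeta_{y+2}=-(\tau_y/\tau_{y+1})\zeta_y$. The distance from $\sum_y\zeta_y\ket{\psi_y}$ to the in-gap eigenspace is at most
\begin{equation}\label{eq:profile}
W\sqrt\rho/g+2(\varepsilon+\eta_L)/\Delta ,
\end{equation}
and the mirror statement holds at a weak right end. Every normalized in-gap eigenstate $\Phi$ is exponentially localized at the ends, uniformly in $L$:
\begin{equation}\label{eq:CT}
\norm*{e^{\alpha\hat D}\Phi}\leq\frac{80t_+}{\Delta},\qquad \alpha=\ln\left(1+\frac{\Delta}{40T}\right),
\end{equation}
where $D=\min(x_1-1,\Lambda-x_N)$.

Statements (ii) and (iii) are the bulk-edge correspondence for the $N$-boson cluster. In a long lattice, the displacement of the edge level from the centre of the gap is a fraction $O(q^N)$ of the gap. The error in Eq.~\eqref{eq:profile} is also $O(q^N)$.

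\subsection{Range of validity and sharpness}\label{sec:range}

\subsubsection{Small clusters}

Suppose that $q\leq3/4$. Then $G$ does not increase with $N\geq2$, because $-\ln(1-qu)\leq-q\ln(1-u)$ for $0<u<1$ and $(N+2)q\leq N+1$. Consequently $\rho/q^N$ does not increase, while $g$ and $\Delta/q^N$ do not decrease. If Eq.~\eqref{eq:condition} holds for some $N$, it therefore holds for all larger $N$.

For $N=2$ and $V\to\infty$, we have $q\to0$, $\kappa\to t_-/t_+$ and $W/g_1\to1$, so the condition is satisfied. Hence there is a finite $V_0(t_+,t_-)$ above which (i)--(iii) hold \emph{for all $N\geq2$ simultaneously}.

For example, $t_-\leq t_+/2$ and $V\geq8t_+$ suffice. In this range, $q_\pm=t_\pm/(V-\mu_\mp)$ gives $q^2\leq0.016$ and $\kappa^2\leq0.26$, and $W<V$ gives $W/g\leq1.6$. At $N=2$ these values imply $\sigma<0.11$ and $\varepsilon/\Delta<0.19$.

The parameters used in Ref.~\cite{Zhai2025}, $J_3=2.125J_2$ and $V=12.5J_2$, correspond to only $V=4t_+$. They give $W\approx11.60J_2$, $q_+\approx0.252$, $q_-\approx0.096$ and $g\approx4.90J_2$. At $N=3$ the formulas yield $\sigma\approx0.16$ and $\varepsilon/\Delta\approx0.13$, so every $N\geq3$ is covered. Our sufficient condition does not cover $N=2$ at these particular values, which is the case diagonalized in that work.

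\subsubsection{Interaction threshold}

The requirement $V>T$ cannot be relaxed. In the infinite lattice with $V\leq T$, the bound $A\geq V-T$ gives $\hat K\geq(V-T)\sum_y\hat P_y\geq(V-T)N$, that is, $\hat H\leq NT$. The energy $NT$ is approached by $N$ distant wave packets at the top of the single-particle band. Hence no cluster band lies above the continuum of unbound particles, whatever the value of $N$.

\subsubsection{Uniqueness of the offset}

Suppose that $\mu_{\rm L}$ is changed by a fixed $\delta\neq0$. Equation~\eqref{eq:key} gives
\begin{equation}
(\hat H+\delta\hat P_1-E_N-\delta)\ket{\psi_1}=(W-\delta)(1-\hat P_1)\ket{\psi_1}.
\end{equation}
Appendix~\ref{app:eff} shows that $\norm*{(1-\hat P_1)\psi_1}^2\leq\rho$. Any normalized eigenstate $\Phi$ of energy $E$ then satisfies
\begin{equation}
|E-E_N-\delta|\,|\!\braket{\Phi}{\psi_1}\!|\leq|W-\delta|\sqrt\rho .
\end{equation}
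The bulk gap lies within $O(q^N)$ of $E_N$, so every in-gap state has overlap $O(q^N)$ with the cluster at the end. Thus Eq.~\eqref{eq:offset} is the only $N$-independent offset that keeps this cluster in the gap as $N$ grows.

In particular, the second-order value $t_+^2/V$ fails for large $N$. Equation~\eqref{eq:ids} gives $\mu_+(V-\mu_-)=t_+^2$, so that value corresponds to $\delta=-\mu_+\mu_-/V\neq0$.

\section{Conclusions}\label{sec:conclusions}

We have shown that the SSH doublons of the $l=1$ ring lattice are the first members of an infinite family of topological bound states, and that this family exists at finite interaction. One explicit offset per end restores the bulk-edge correspondence. The effective SSH chain, its Zak phase and its mid-gap states have been established with errors that are uniform in the lattice length. Large clusters are covered throughout the range $V>t_++t_-$.

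The proof uses the alternating orbital sectors at $\phi=\pi/2$ and shares the idealizations of Ref.~\cite{Zhai2025}: a hard core, interactions between neighbouring rings only, and no coupling between the circulations within a ring. The SSH gap decreases as $q_+^N$, and the offsets and any additional perturbation must be controlled on that scale. This favours moderate interactions, where $q_+$ is larger and a second-order treatment is least reliable. Other orbital patterns, general angles and the lattice with alternating $l=0$ and $l=1$ have not been treated here.

\appendix

\section{Isolation of the cluster band}\label{app:gap}

We show that, for $i=1,2$, there are $L$ vectors $\theta_y$ and an $L$-independent constant $c>0$ such that
\begin{equation}\label{eq:rank}
\hat K\geq W+g_i-c\sum_y\dyad{\theta_y}.
\end{equation}
By the min-max principle, $\hat H$ then has at most $L$ eigenvalues above $E_N-g$. We repeatedly use the fact that a real positive semidefinite matrix $C$ satisfies $\sum_{z,w}C_{zw}\braket{u_z}{u_w}\geq0$ for arbitrary vectors $u_z$.

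Applying this fact to Eq.~\eqref{eq:Abounds} gives
\begin{equation}\label{eq:blocks}
\hat K\geq(V-T)\sum_y\hat P_y .
\end{equation}
All configurations have at least two occupied sites, except the $L$ configurations with some $m_y=N$. Taking the latter as $\theta_y$, with $c=V-T$, proves the case $i=1$. The case $i=2$ takes two steps.

\subsection{Gap of a pinned cluster}

Fix $y$ and define
\begin{equation}
B=A-We_ye_y^{\mathsf T},\qquad \hat K_y=\hat K-W\hat P_y=\sum_{z,w}B_{zw}\hat b_z^\dagger\hat b_w .
\end{equation}
We claim that
\begin{equation}\label{eq:pinned}
\hat K_y\geq\gamma\left(1-\dyad{\psi_y}\right).
\end{equation}
The argument is of the Bochner type used for particle systems in Ref.~\cite{Boudou2006}.

Since $(A^{-1})_{yy}=1/W$, the Cauchy-Schwarz inequality gives $B\geq0$. Also $Bf_y=0$, so $B$ has rank $L-1$. With $I'=1-e_ye_y^{\mathsf T}$, we have
\begin{equation}\label{eq:Bineq}
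B^2\leq(V+T)B,\qquad BI'B\geq(V-T)B .
\end{equation}
The first inequality follows from $0\leq B\leq A$. For the second, note that $B^{1/2}I'B^{1/2}$ has the same nonzero eigenvalues as $I'BI'=I'AI'$. There are $L-1$ of them, all at least $V-T$. Hence $B^{1/2}I'B^{1/2}\geq V-T$ on the range of $B$, and we multiply by $B^{1/2}$ on both sides.

For $z\neq y$, put $f=f_y(z)\leq q$ and $\xi=e_z-fe_y$. Equation~\eqref{eq:green} gives $Bf_z=W\xi$ and $f_z^{\mathsf T}Bf_z=W(1-f^2)$. The Cauchy-Schwarz inequality for the form $B$ then yields $\xi\xi^{\mathsf T}\leq(1-f^2)B/W$. Thus, for a vector $v$ with any number of particles,
\begin{equation}\label{eq:local}
\norm*{(\hat b_z-f\hat b_y)v}^2\leq\frac{1-f^2}{W}\ev*{\hat K_y}{v}.
\end{equation}
A zero mode of $\hat K_y$ therefore obeys $\hat b_zv=f_y(z)\hat b_yv$ for all $z$. These relations determine all amplitudes from that of $m_y=N$, so $\psi_y$ is the only $N$-particle zero mode.

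Next, we combine Eq.~\eqref{eq:local} with $\norm*{\hat b_y}\leq1$ and $(r+s)^2\leq r^2/f+s^2/(1-f)$. This gives $\norm*{\hat b_zv}^2\leq f\norm{v}^2+(1+f)\ev*{\hat K_y}{v}/W$. Since $\norm*{\hat b_zv}=\norm*{\hat P_zv}$, it follows that
\begin{equation}\label{eq:local2}
(1-q)\norm{v}^2\leq\norm*{(1-\hat P_z)v}^2+\frac{1+q}{W}\ev*{\hat K_y}{v}.
\end{equation}

Now let $\hat K_y\Phi=\lambda\Phi$ with $\lambda>0$ and $\norm{\Phi}=1$. Set $u_z=\hat b_z\Phi$ and $v_z=\sum_wB_{zw}u_w$. Commuting the two middle operators in $\hat K_y^2$ with Eq.~\eqref{eq:algebra} gives
\begin{align}\label{eq:bochner}
\lambda^2&=Y+\sum_z\norm*{(1-\hat P_z)v_z}^2,\nonumber\\
Y&=\sum_{z,w}B_{zw}\mel*{u_z}{\hat K_y}{u_w}\geq0 .
\end{align}
The two inequalities in Eq.~\eqref{eq:Bineq} imply
\begin{align}
\sum_z\ev*{\hat K_y}{v_z}&\leq(V+T)Y,\nonumber\\
\sum_{z\neq y}\norm{v_z}^2&\geq(V-T)\lambda .
\end{align}
We apply Eq.~\eqref{eq:local2} to $v=v_z$ and sum over $z\neq y$. Because $(1+q)(V+T)/W\geq1$, Eq.~\eqref{eq:bochner} leads to
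\begin{equation}
(1-q)(V-T)\lambda\leq\frac{(1+q)(V+T)}{W}\lambda^2 .
\end{equation}
Hence $\lambda\geq\gamma$, which proves Eq.~\eqref{eq:pinned}.

\subsection{Removal of the pinning}

We use the IMS localization method~\cite{Cycon1987} with the diagonal operators $\hat\omega_y=\sqrt{\hat m_y/N}$. They satisfy $\sum_y\hat\omega_y^2=1$ and $\hat P_y\hat\omega_y=\hat\omega_y$. Writing $\hat K=\hat K_y+W\hat P_y$ in the $y$th term and using Eq.~\eqref{eq:pinned}, we find
\begin{equation}\label{eq:ims1}
\sum_y\hat\omega_y\hat K\hat\omega_y\geq W+\gamma-\gamma\sum_y\hat\omega_y\dyad{\psi_y}\hat\omega_y .
\end{equation}

The operator $\sum_y\hat\omega_y\hat K\hat\omega_y-\hat K$ has zero diagonal. Between configurations $m$ and $m'$ connected by a hop of amplitude $t$, its matrix element is
\begin{equation}
\frac t2\sum_y[\omega_y(m)-\omega_y(m')]^2\in[0,t/N],
\end{equation}
because two occupations change by one unit. Each occupied site allows at most one hop in each direction, so the sum of row $m$ is at most $T/N$ times the number of occupied sites. A real symmetric matrix is bounded above by the diagonal matrix of its absolute row sums. With Eq.~\eqref{eq:blocks}, this gives
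\begin{equation}\label{eq:ims2}
\sum_y\hat\omega_y\hat K\hat\omega_y\leq\left[1+\frac{T}{N(V-T)}\right]\hat K .
\end{equation}
Equations~\eqref{eq:ims1} and~\eqref{eq:ims2} prove Eq.~\eqref{eq:rank} for $i=2$, with $\theta_y=\hat\omega_y\psi_y$.

\section{Derivation of the effective Hamiltonian for the clusters}\label{app:eff}

\subsection{Overlaps}

Let $\Psi$ be the linear map $e_y\mapsto\ket{\psi_y}$, and let $\hat X=\hat H-E_N$. We define three symmetric matrices by
\begin{equation}
S=\Psi^\dagger\Psi,\quad WR=\Psi^\dagger\hat X\Psi,\quad W^2Q=\Psi^\dagger\hat X^2\Psi .
\end{equation}
By Eq.~\eqref{eq:key}, $R_{yz}$ is obtained from $\braket{\psi_y}{\psi_z}$ by inserting $1-\hat P_z$, and $Q_{yz}$ by inserting $(1-\hat P_y)(1-\hat P_z)$. All entries are nonnegative.

Let $h_N$ be the complete homogeneous symmetric polynomial, that is, the sum of all monomials of degree $N$. The overlap $\braket*{\chi_y^N}{\chi_z^N}$ is $h_N$ evaluated at the variables $f_y(w)f_z(w)$, $w=1,\ldots,L$. Inserting $1-\hat P_w$ deletes the variable with index $w$.

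For $z=y+d$ with $d\geq0$, we extract the factor $f_y(z)$ from every variable. This leaves $d+1$ variables equal to one, with indices $y\leq w\leq z$, together with the list
\begin{equation}
\mathcal X_{yz}=\big(f_y(w)^2\big)_{w<y}\cup\big(f_z(w)^2\big)_{w>z}.
\end{equation}
The entries at distance $j$ from $[y,z]$ are at most $q^{2j}$, so $\prod_{x\in\mathcal X_{yz}}(1-x)^{-1}\leq Z$. If $n\geq1$ variables equal one, then
\begin{align}\label{eq:hbound}
h_N(1,\ldots,1,\mathcal X)&=\sum_{j=0}^N\binom{N-j+n-1}{n-1}h_j(\mathcal X)\nonumber\\
&\leq\binom{N+n-1}{n-1}\prod_{x\in\mathcal X}\frac1{1-x}.
\end{align}

In particular, $1\leq h_N(1,\mathcal X_{yz})\leq Z$, and so $1\leq\norm*{\chi_y^N}^2\leq Z$. The hoppings in Eq.~\eqref{eq:tau} are
\begin{equation}\label{eq:tauexact}
\tau_y=\frac{Wq_y^N\,h_N(1,\mathcal X_{y,y+1})}{\sqrt{h_N(1,\mathcal X_{yy})\,h_N(1,\mathcal X_{y+1,y+1})}},
\end{equation}
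and they obey
\begin{equation}\label{eq:taubounds}
Wq_y^N/Z\leq\tau_y\leq ZWq_y^N .
\end{equation}
As $N\to\infty$, $h_N(1,\mathcal X)$ tends to $\prod_x(1-x)^{-1}$. In the infinite chain, a side of the list that starts with a bond $t_\pm$ has the entries $q_\pm^2(q_+q_-)^{2j}$ and $(q_+q_-)^{2j+2}$, $j\geq0$. This gives Eq.~\eqref{eq:taulimit}.

Put $u=q^N$. We have $f_y(y+d)^N\leq u^d$, and for $d\geq2$ also $f_y(y+d)^N\leq q_-^Nu^{d-1}$. Equation~\eqref{eq:hbound} yields
\begin{subequations}
\begin{align}
S_{y,y+d}&\leq Z\tbinom{N+d}{d}u^d, && d\geq1,\\
R_{y,y+d}&\leq Z\tbinom{N+d-1}{d-1}q_-^Nu^{d-1}, && d\geq2,\\
Q_{y,y+d}&\leq Z\tbinom{N+d-2}{d-2}q_-^Nu^{d-1}, && d\geq2 .
\end{align}
\end{subequations}
In the remaining entries no variable equal to one survives. The list $\mathcal X_{yy}$ is bounded entrywise by $q^2(1,\kappa^2,q^2,q^2,q^4,q^4,\ldots)$, and $\mathcal X_{y,y+1}$ by $q_{y+1}^2(1,1,q^2,q^2,\ldots)$. Hence
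\begin{subequations}
\begin{align}
R_{yy}=Q_{yy}&\leq Zu^2/(1-\kappa^2),\\
Q_{y,y+1}&\leq Z(N+1)q_-^Nu^2 .
\end{align}
\end{subequations}

We bound each operator norm by the largest absolute row sum. We use $\sum_{d\geq1}\binom{N+d}{d}u^d=G$ and, for $Q$, the inequality $u(1+G)+(N+1)u^2\leq G$. The latter is equivalent to $(1-u)^{-N}\geq1+(N+1)u^2$, which holds for $N\geq2$. The result is
\begin{gather}
\norm{S-1}\leq2ZG,\qquad \norm{Q}\leq\rho,\nonumber\\
\norm{WR-H_{\rm SSH}}\leq W\rho .\label{eq:norms}
\end{gather}

\subsection{Projection on the cluster band}

Let $\Pi$ be the spectral projector of $\hat X$ on $(-g,\infty)$, and let $\Pi'=1-\Pi$. On the range of $\Pi'$ we have $g^2\leq-g\hat X\leq\hat X^2$. Therefore
\begin{equation}\label{eq:leak}
0\leq\Psi^\dagger\Pi'\Psi\leq\frac{W^2\rho}{g^2},\qquad 0\leq-\Psi^\dagger\Pi'\hat X\Psi\leq\frac{W^2\rho}{g}.
\end{equation}
Together with Eq.~\eqref{eq:norms}, this shows that
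\begin{align}
\tilde S&\equiv\Psi^\dagger\Pi\Psi, & \norm*{\tilde S-1}&\leq\sigma,\nonumber\\
\mathcal E&\equiv\Psi^\dagger\Pi\hat X\Psi-H_{\rm SSH}, & \norm{\mathcal E}&\leq\varepsilon .
\end{align}

Since $\sigma<1$, the rank of $\Pi$ is at least $L$, and by Appendix~\ref{app:gap} it equals $L$. The symmetric orthogonalization~\cite{Lowdin1950} $\Omega=\Pi\Psi\tilde S^{-1/2}$ is thus a unitary map onto the range of $\Pi$. From $\Psi=\Omega\tilde S^{1/2}+\Pi'\Psi$ we get $\norm{\Omega-\Psi}\leq\sigma+W\sqrt\rho/g$.

The matrix $H_{\rm eff}=\Omega^\dagger\hat H\Omega$ is given exactly by
\begin{equation}\label{eq:congruence}
H_{\rm eff}-E_N=\tilde S^{-1/2}(H_{\rm SSH}+\mathcal E)\tilde S^{-1/2}.
\end{equation}
Because $\norm*{\tilde S^{-1/2}-1}\leq(1-\sigma)^{-1/2}-1$, the right-hand side differs from $H_{\rm SSH}$ by at most $(\varepsilon+\sigma\norm{H_{\rm SSH}})/(1-\sigma)$. Inserting $\norm{H_{\rm SSH}}\leq2ZWq^N$ and $\sigma\leq1/4$ proves Eq.~\eqref{eq:main} and completes the proof of (i).

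\section{Proof of the bulk-edge correspondence}\label{app:edge}

We need two standard facts about the ordered eigenvalues of Hermitian matrices~\cite{Horn2013}. By Weyl's inequality, adding $\mathcal E$ moves each eigenvalue by at most $\norm{\mathcal E}$. By Ostrowski's theorem, the congruence in Eq.~\eqref{eq:congruence} multiplies each eigenvalue by a number between the extreme eigenvalues of $\tilde S^{-1}$, and hence in $[4/5,4/3]$. An eigenvalue of $H_{\rm SSH}$ of modulus at least $\Delta$ therefore gives an eigenvalue of $H_{\rm eff}-E_N$ with the same sign and with modulus at least
\begin{equation}\label{eq:35}
\tfrac45(\Delta-\varepsilon)\geq\tfrac35\Delta .
\end{equation}

\subsection{Infinite lattice}

Equations~\eqref{eq:key} and~\eqref{eq:norms} hold in the infinite lattice with the same proofs. So does Eq.~\eqref{eq:rank}, by a limit: a finitely supported vector overlaps with finitely many $\theta_y$, and these converge when both ends are sent to infinity.

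We decompose with respect to the translation $y\to y+2$. The Bloch Hamiltonian $\hat H(k)$ and the Bloch transforms of $\psi_y$ and $\theta_y$ are smooth in $k$, since the hopping has finite range and the amplitudes decay exponentially. The vectors $\theta_y$ form two translation orbits, so $\hat H(k)$ has at most two states above $E_N-g$. The argument of Appendix~\ref{app:eff} then shows that there are exactly two at every $k$. They are described by Eq.~\eqref{eq:congruence} with smooth $2\times2$ matrices and
\begin{equation}
H_{\rm SSH}(k)=\begin{pmatrix}0&\tau_1+\tau_2e^{-ik}\\ \tau_1+\tau_2e^{ik}&0\end{pmatrix}.
\end{equation}
Equation~\eqref{eq:taubounds} gives $\tau_+-\tau_-\geq\Delta$, and Eq.~\eqref{eq:35} proves the gap in (ii).

The reflection $y\to3-y$ commutes with $\hat H$ and maps $\psi_y$ to $\psi_{3-y}$. It is therefore an exact inversion symmetry of $H_{\rm eff}$ that exchanges the two sites of the cell. For an isolated band with this symmetry, the Zak phase is $0$ if the parities at $k=0$ and $k=\pi$ agree, and $\pi$ otherwise~\cite{Zak1989,Hughes2011}.

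At these two momenta, all matrices in Eq.~\eqref{eq:congruence} are diagonal in the parity basis. Since $|\tau_1\pm\tau_2|\geq\Delta>\varepsilon$, the upper band has parity $+1$ at $k=0$ and parity $\operatorname{sgn}(\tau_1-\tau_2)$ at $k=\pi$. The lower band has the opposite parities. This proves (ii).

\subsection{Open lattice}

Let $n_{\rm w}$ be the number of weak ends. The strong bonds of $H_{\rm SSH}$ form disjoint dimers that cover all sites except the weak ends. By Eq.~\eqref{eq:taubounds}, these dimers have energies of modulus at least $Wq_+^N/Z$. The weak bonds are also disjoint, so their sum has norm at most $ZWq_-^N$. Hence $H_{\rm SSH}$ has $(L-n_{\rm w})/2$ eigenvalues at or above $\Delta$, and as many at or below $-\Delta$.

By Eq.~\eqref{eq:35}, the corresponding eigenvalues of $\hat H$ lie outside the window $|E-E_N|<3\Delta/5$. The spectrum outside the cluster band lies below all of them, so it also avoids the window.

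At a weak left end, the vector $\zeta$ of statement (iii) satisfies $H_{\rm SSH}\zeta=0$ if $L$ is odd. If $L$ is even, then $H_{\rm SSH}\zeta=\tau_{L-1}\zeta_{L-1}e_L$, whose norm is at most $\eta_L$. In that case the mirror vector is supported on even sites and its image is proportional to $e_1$. The two vectors are orthogonal, and so are their images. The remaining $n_{\rm w}$ eigenvalues of $H_{\rm SSH}$ thus have modulus at most $\eta_L$. The theorems of Weyl and Ostrowski now give Eq.~\eqref{eq:pin}. Its right-hand side is at most $\Delta/2$, which proves the count in (iii).

To locate the eigenvectors, we write $\Psi\zeta=\Omega\tilde S^{1/2}\zeta+\Pi'\Psi\zeta$. The last term has norm at most $W\sqrt\rho/g$ by Eq.~\eqref{eq:leak}. Equation~\eqref{eq:congruence} gives
\begin{equation}
\norm*{(H_{\rm eff}-E_N)\tilde S^{1/2}\zeta}\leq\sqrt{4/3}\,(\varepsilon+\eta_L).
\end{equation}
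Dividing by $3\Delta/5$ bounds the component of $\tilde S^{1/2}\zeta$ outside the in-gap eigenspace. Since $\frac53\sqrt{4/3}<2$, Eq.~\eqref{eq:profile} follows.

Finally, we prove Eq.~\eqref{eq:CT} by the Combes-Thomas method~\cite{Combes1973}. We extend $\Phi$ by zero to the infinite lattice, whose Hamiltonian we call $\hat H_\infty$. We extend $D$ as the bounded function $\max\{0,\min(y_1-1,L-y_N)\}$.

The vector $(\hat H_\infty-E)\Phi$ arises from the two offsets and the two outward hops. It has norm at most $4t_+$ and is supported where $D=0$. Only hops of the first or last particle change $D$, and they change it by at most one. Bounding row and column sums gives
\begin{equation}
\norm*{e^{\alpha\hat D}\hat H_\infty e^{-\alpha\hat D}-\hat H_\infty}\leq2T(e^\alpha-1)=\frac{\Delta}{20}.
\end{equation}
By (ii), the distance from $E$ to the spectrum of $\hat H_\infty$ is at least $3\Delta/5-\Delta/2=\Delta/10$. Therefore
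\begin{equation}
\frac{\Delta}{20}\norm*{e^{\alpha\hat D}\Phi}\leq\norm*{e^{\alpha\hat D}(\hat H_\infty-E)\Phi}\leq4t_+ ,
\end{equation}
which completes the proof of (iii).

\end{document}
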